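\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\NN}{\mathcal{N}'}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\title[Graph recovery and surface subgroups]{Right-angled Artin groups, graph recovery, and surface subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the defining graph of a right-angled Artin group can be computed from any finite presentation of the group in deterministic polynomial time. The corresponding statement for general Artin groups is false unless $\mathrm{NP}=\mathrm{RP}$. We then consider the problem of deciding from the graph whether the group contains a closed hyperbolic surface group. We construct exponentially many graphs that are minimal with this property, where only long cycles and eight sporadic graphs were known. Among them are graphs whose groups contain no right-angled Artin group on a long cycle, and contain surface groups only in arbitrarily large genus. Thus surface subgroups cannot be characterized by long cycles and finitely many further obstructions, whether these are taken to be subgraphs or subgroups.
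\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma$ is determined by its right-angled Artin group
\[A(\Gamma)=\langle V(\Gamma)\mid [v,w]=1 \textrm{ for } \{v,w\}\in E(\Gamma)\rangle,\]
by a theorem of Droms~\cite{Droms}. There is therefore a dictionary between properties of graphs and properties of groups, and much work has gone into writing it down; see the survey~\cite{Koberda}. For instance, $\Gamma$ has an induced square if and only if $A(\Gamma)$ contains $F_2\times F_2$~\cite{Kambites}. Similarly, $\Gamma$ is chordal if and only if $A(\Gamma)$ is coherent~\cite{DromsCoh}, if and only if $A(\Gamma)$ has decidable membership problem~\cite{Kazachkov}.

This paper addresses two basic questions about the dictionary. The first is whether it can be used efficiently when the group is given by an arbitrary presentation. We show that it can. The second concerns a long-standing missing entry, the existence of a surface subgroup, and asks whether a finite list of exceptions will supply it. We show that no such list exists.

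\subsection{Presentations and the defining graph}

Sabalka~\cite{Sabalka} observed that $\Gamma$ can be found from a presentation of $A(\Gamma)$ by an unbounded search. Flores, Kahrobaei, Koberda and Le Coz~\cite{FKKL} obtained an explicit bound. To a basis $\B$ of $H^1(A(\Gamma),\bF)$ they attach the \emph{cohomology basis graph} $\Gamma_{\B}$, in which two elements of $\B$ are adjacent when their cup product is nonzero. They prove that $\Gamma$ is always a subgraph of $\Gamma_{\B}$. Searching through all bases over $\bF_2$ then recovers a graph on $n$ vertices in time exponential in $n^2$. Our first main result removes the search.

\begin{thm}\label{thm:poly}
There is a deterministic polynomial time algorithm which, given any finite presentation of a group isomorphic to a right-angled Artin group or to a right-angled Coxeter group, returns the defining graph.
\end{thm}

The input consists of the presentation alone, and its size is the number of generators plus the total length of the relators. The point of the proof is that the derivations preserving the kernel of the cup product form an associative algebra, whose primitive idempotents single out an optimal basis. Derivations have been used to detect hidden coordinates in other settings, for example for polynomials~\cite{Kayal}, tensors~\cite{BMW} and toric ideals~\cite{KahleVill}.

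Up to polynomial time reductions, every problem about $\Gamma$ thus has the same complexity whether one is given the graph or a presentation of the group.

\begin{cor}\label{cor:complexity}
For right-angled Artin groups given by arbitrary finite presentations:
\begin{enumerate}
\item The isomorphism problem is polynomial time equivalent to graph isomorphism, and so is solvable in quasipolynomial time.
\item Every minor-closed property of the defining graph is decidable in polynomial time. This includes planarity, outerplanarity, linkless embeddability, and any fixed upper bound on the Colin de Verdi\`ere invariant.
\end{enumerate}
\end{cor}

The right-angled hypothesis cannot be dropped.

\begin{thm}\label{thm:hard}
Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial time algorithm distinguishes presentations of $\Z$ from presentations of the braid group $B_5$.
\end{thm}

\subsection{Surface subgroups and the defining graph}

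A \emph{surface group} will mean the fundamental group of a closed orientable surface of genus at least two. Let $C_m$ denote the cycle of length $m$, which we call \emph{long} if $m\geq5$. Servatius, Droms and Servatius~\cite{SDS} proved that $A(C_m)$ contains a surface group when $C_m$ is long. Gordon, Long and Reid~\cite{GLR} asked which Artin groups contain surface groups, and whether a long induced cycle is necessary in the right-angled case.

It is necessary for triangle-free graphs~\cite{Kim10}, but not in general. Kim~\cite{Kim08} showed that the group defined by the complement of a long cycle contains $A(C_5)$. Crisp, Sageev and Sapir~\cite{CSS} found eight graphs which, together with the long cycles, account for all surface subgroups when $\Gamma$ has at most eight vertices.

Call $\Gamma$ \emph{surface-minimal} if $A(\Gamma)$ contains a surface group but $A(\Lambda)$ does not, for every proper induced subgraph $\Lambda$. To our knowledge, no surface-minimal graph has been known apart from long cycles and the graphs of~\cite{CSS}. In Section~\ref{sec:ladders} we define a family of graphs called \emph{ladders}, and we prove our second main result.

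\begin{thm}\label{thm:ladders}
Every ladder is surface-minimal and weakly chordal. For each $N\geq 9$ there are at least $2^{N-9}$ pairwise non-isomorphic ladders on $N$ vertices.
\end{thm}

Ladders have exactly four triangles, so this happens very close to the triangle-free case.

The group $A(\Gamma)$ can contain $A(C_5)$ even when $\Gamma$ is weakly chordal~\cite{CDK}. One might therefore still hope for a short list of obstructions once subgraphs are replaced by subgroups. The following ladders rule this out. For $n\geq4$, let $L_n$ have vertices $s,v_1,\ldots,v_n,t$. Join $v_i$ to $v_j$ when $|i-j|\in\{1,3\}$, join $s$ to $v_1,v_2,v_3$, and join $t$ to $v_{n-2},v_{n-1},v_n$.

\begin{thm}\label{thm:straight}
The least genus $g$ of a surface subgroup of $A(L_n)$ satisfies
\[1+n/21\leq g\leq 2n-5.\]
If $n\geq 21$, then $A(L_n)$ has no subgroup isomorphic to $A(C_m)$ for any $m\geq5$.
\end{thm}

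\begin{cor}\label{cor:nolist}
Let $G_1,\ldots,G_r$ be groups, each containing a surface group. There is a right-angled Artin group which contains a surface group, but which contains no $G_i$ and no $A(C_m)$ with $m\geq5$.
\end{cor}

We do not obtain a classification of the surface-minimal graphs, and Theorem~\ref{thm:poly} does not produce an isomorphism with $A(\Gamma)$. This leaves the following.

\begin{quest}\leavevmode
\begin{enumerate}
\item Is it decidable, given $\Gamma$, whether $A(\Gamma)$ contains a surface group?
\item Given a presentation of a group isomorphic to $A(\Gamma)$, can the images of its generators under some isomorphism be computed in polynomial time, as compressed words?
\end{enumerate}
\end{quest}

Section~\ref{sec:background} states the results that we use from the literature. Section~\ref{sec:derivations} proves Theorem~\ref{thm:poly}, and Section~\ref{sec:ladders} proves the results on surface subgroups. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

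\section{Background}\label{sec:background}

\subsection{Notation and terminology}

We write $\lk(v)$ for the set of neighbors of a vertex $v$, and $\st(v)=\lk(v)\cup\{v\}$. A \emph{clique} is a set of pairwise adjacent vertices. A graph is \emph{weakly chordal} if neither it nor its complement has a long induced cycle. An edge $\{a,b\}$ is \emph{bisimplicial} if every neighbor of $a$ is equal or adjacent to every neighbor of $b$.

For $X\subseteq V(\Gamma)$, the subgroup $\langle X\rangle$ is the right-angled Artin group on the subgraph induced by $X$, and killing the other vertices retracts $A(\Gamma)$ onto it. In particular, if $X\cap Y=\varnothing$, then no nontrivial element is conjugate into both $\langle X\rangle$ and $\langle Y\rangle$. The centralizer of a vertex $v$ is $\langle\st(v)\rangle$~\cite{Servatius}.

\subsection{Cup products}\label{ss:cup}

Let $H$ be an $n$-dimensional vector space and let $R\subseteq\bigwedge^2H$ be a subspace. A basis $\B=\{w_1,\ldots,w_n\}$ defines a graph $\Gamma_{\B}$, in which $w_i$ and $w_j$ are adjacent when $w_i\wedge w_j\notin R$. We say that $\B$ is \emph{adapted} to $R$ if $R$ is spanned by those $w_i\wedge w_j$ which it contains.

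For a finitely presented group $G$ we take $H=H^1(G,\bF_2)$. The squares of elements of $H$ form a subspace of $H^2(G,\bF_2)$, and we let $R(G)$ be the kernel of the cup product map
\[\textstyle\bigwedge^2H\longrightarrow H^2(G,\bF_2)/\{x\smile x\mid x\in H\}.\]
Squares vanish for a right-angled Artin group, so in that case $\Gamma_{\B}$ is the cohomology basis graph.

\begin{lem}\label{lem:adapted}
Let $G$ be the right-angled Artin or Coxeter group on $\Gamma$. Then $R(G)$ has an adapted basis, and $\Gamma_{\B}\cong\Gamma$ for every adapted basis $\B$.
\end{lem}

\begin{proof}
Let $v_1^*,\ldots,v_n^*$ be dual to the vertices. If $v_i$ and $v_j$ are distinct and not adjacent, then $v_i^*\smile v_j^*$ is pulled back from $\langle v_i\rangle*\langle v_j\rangle$, where it vanishes. If they are adjacent, restrict to $\langle v_i\rangle\times\langle v_j\rangle$ and take the K\"unneth component in $H^1\otimes H^1$. This functional is nonzero on $v_i^*\smile v_j^*$, and it vanishes on squares and on the products belonging to all other pairs. So the dual basis is adapted, with graph $\Gamma$.

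In particular, the pair $(H,R(G))$ is the same for the two groups. By \cite[Theorem 1.1]{FKKL}, $\Gamma$ is a subgraph of $\Gamma_{\B}$ for every basis $\B$. If $\B$ is adapted, then both graphs have $n$ vertices and $\binom n2-\dim R(G)$ edges.
\end{proof}

\subsection{Surfaces in right-angled Artin groups}\label{ss:surfaces}

Following Kim, let $\NN$ be the class of graphs $\Gamma$ with the following property: there is no compact orientable surface $\Sigma$ with $\chi(\Sigma)<0$ and embedding $\pi_1(\Sigma)\to A(\Gamma)$ which sends each boundary curve into a conjugate of a subgroup generated by a clique. The boundary may be empty, so $A(\Gamma)$ contains no surface group when $\Gamma\in\NN$. Clearly $\NN$ is closed under taking induced subgraphs.

\begin{thm}[Kim~\cite{Kim10}]\label{thm:kim}
The class $\NN$ contains all complete graphs. Moreover, $\Gamma\in\NN$ in each of the following cases:
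\begin{enumerate}
\item $\Gamma$ is the union of two induced subgraphs in $\NN$ which meet in a clique.
\item Deleting some bisimplicial edge of $\Gamma$, and keeping its endpoints, gives a graph in $\NN$.
\end{enumerate}
\end{thm}

We also use the description of homomorphisms by curve systems~\cite{CrispWiest,CSS}. Let $\Sigma$ be a closed orientable surface and let $\phi\colon\pi_1(\Sigma)\to A(\Gamma)$ be a homomorphism. Pulling back the hyperplanes of the Salvetti complex gives a closed $1$-manifold $\lambda_v\subset\Sigma$ for each vertex $v$. For distinct $v$ and $w$, the curves $\lambda_v$ and $\lambda_w$ are transverse, and they are disjoint unless $v$ and $w$ are adjacent. Up to conjugation, $\phi$ is given by reading the signed crossings of a loop with these curves. In particular, each component of $\lambda_v$ is sent into a conjugate of $\langle\lk(v)\rangle$.

\subsection{Extension graphs}

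The vertices of the \emph{extension graph} $\Gamma^e$ are the conjugates in $A(\Gamma)$ of the vertices of $\Gamma$, and two distinct conjugates are adjacent when they commute. The \emph{type} of a conjugate of $v$ is $v$. Adjacent vertices of $\Gamma^e$ have adjacent types.

\begin{thm}[Kim--Koberda~\cite{KK}]\label{thm:KK}
Let $\Lambda$ and $\Gamma$ be finite graphs.
\begin{enumerate}
\item If $\Lambda$ is an induced subgraph of $\Gamma^e$, then $A(\Lambda)$ embeds in $A(\Gamma)$.
\item If $A(\Lambda)$ embeds in $A(\Gamma)$, then there is an embedding $A(\Lambda)\to A(\Gamma^e)$ which sends each vertex into a subgroup generated by a clique.
\item If $\Gamma$ is weakly chordal, then so is $\Gamma^e$.
\end{enumerate}
\end{thm}

\subsection{Computation in finite algebras}

A nonzero idempotent is \emph{primitive} if it is not a sum of two nonzero orthogonal idempotents. By the Krull--Schmidt theorem, all decompositions of the identity of a finite dimensional algebra into primitive orthogonal idempotents have the same number of terms.

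\begin{thm}[R\'onyai~\cite{Ronyai}; see also~\cite{CIK}]\label{thm:ronyai}
Given a basis of a unital subalgebra of $\mathrm{M}_n(\bF_2)$, one can write its identity as a sum of primitive orthogonal idempotents in deterministic polynomial time.
\end{thm}

\section{Derivations and the recovery of the defining graph}\label{sec:derivations}

Let $H$ be an $n$-dimensional vector space over any field, and let $R\subseteq\bigwedge^2H$ be a subspace. Each $X\in\End(H)$ acts on $\bigwedge^2H$ by the derivation
\[\widehat X(u\wedge w)=Xu\wedge w+u\wedge Xw.\]
We set
\[\D(R)=\{X\in\End(H)\mid \widehat X(R)\subseteq R\}.\]
This is the solution space of a system of linear equations, which can be written down in any basis. For a general $R$ it is only a Lie algebra.

\begin{lem}\label{lem:algebra}
Suppose that $R$ has an adapted basis. Then $\D(R)$ is a unital associative subalgebra of $\End(H)$, and its identity is a sum of $n$ primitive orthogonal idempotents.
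\end{lem}

\begin{proof}
Let $w_1,\ldots,w_n$ be adapted, and identify the vertices of its graph with $1,\ldots,n$. Write $Xw_i=\sum_jx_{ji}w_j$. For distinct non-adjacent vertices $i$ and $k$, we have
\[\widehat X(w_i\wedge w_k)=(x_{ii}+x_{kk})\,w_i\wedge w_k+\sum_{j\neq i,k}\big(x_{ji}\,w_j\wedge w_k+x_{jk}\,w_i\wedge w_j\big).\]
The terms on the right involve distinct basis vectors of $\bigwedge^2H$. Hence $X\in\D(R)$ if and only if $x_{ji}=0$ whenever some $k\in\lk(j)$ lies outside $\st(i)$. Write $j\preceq i$ if $\lk(j)\subseteq\st(i)$. We have shown that $\D(R)$ is spanned by the matrix units $E_{ji}$ with $j\preceq i$.

The relation $\preceq$ is the familiar domination preorder~\cite{Servatius,CV}. To check transitivity, let $k\preceq j\preceq i$ be distinct and let $u\in\lk(k)$. If $u\neq j$, then $u\in\lk(j)\subseteq\st(i)$. If $u=j$, then $k\in\lk(j)\subseteq\st(i)$, so $i\in\lk(k)\subseteq\st(j)$, and again $u\in\st(i)$.

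It follows that $\D(R)$ is closed under multiplication. It contains the idempotents $E_{ii}$, which are primitive because they have rank one.
\end{proof}

\begin{lem}\label{lem:idempotents}
Let $e_1,\ldots,e_n\in\D(R)$ be nonzero orthogonal idempotents, and let $w_i$ be a nonzero vector in the image of $e_i$. Then $\{w_1,\ldots,w_n\}$ is a basis adapted to $R$.
\end{lem}

\begin{proof}
We have $e_iw_j=\delta_{ij}w_j$, so the $w_i$ form a basis. The operator $\widehat e_i$ fixes $w_a\wedge w_b$ if $i\in\{a,b\}$ and kills it otherwise. For $i\neq j$, the composite $\widehat e_i\widehat e_j$ is therefore the coordinate projection onto the line spanned by $w_i\wedge w_j$. All these projections preserve $R$, so $R$ is a coordinate subspace.
\end{proof}

\begin{prop}\label{prop:recognize}
Given a subspace $R\subseteq\bigwedge^2\bF_2^n$, one can decide in deterministic polynomial time whether it has an adapted basis, and find one if it does.
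\end{prop}

\begin{proof}
Compute $\D(R)$ by Gaussian elimination. It contains the identity. If it is not closed under multiplication, answer no. Otherwise, decompose the identity using Theorem~\ref{thm:ronyai}. If there are fewer than $n$ terms, answer no. Both negative answers are correct by Lemma~\ref{lem:algebra}. If there are $n$ terms, then Lemma~\ref{lem:idempotents} gives an adapted basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $G$ be the given group. Its presentation complex $Y$ has a triangulation of polynomial size, from which we compute the cohomology ring of $Y$ over $\bF_2$ in polynomial time. A classifying space for $G$ is obtained from $Y$ by attaching cells of dimension at least three. So $H^i(G,\bF_2)\to H^i(Y,\bF_2)$ is bijective for $i=1$ and injective for $i=2$, and $R(G)$ can be computed in $Y$. By Lemma~\ref{lem:adapted} and Proposition~\ref{prop:recognize}, we find an adapted basis $\B$, and $\Gamma_{\B}$ is the defining graph.
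\end{proof}

Corollary~\ref{cor:complexity} follows. For (1), the algorithm reduces the group problem to graph isomorphism, the standard presentation gives the reverse reduction, and Babai's theorem~\cite{Babai} gives the time bound. For (2), minor-closed properties of graphs are decidable in polynomial time by Robertson and Seymour~\cite{RS13,RS20}.

\section{Ladders and surface subgroups}\label{sec:ladders}

\subsection{Ladders}

A \emph{wedge} $(p,y,q)$ is an induced path on three vertices, with \emph{middle} $y$ and \emph{ends} $p$ and $q$. A \emph{ladder} of length $k\geq1$ is a graph $L$ built as follows.
\begin{enumerate}
\item Begin with a wedge $S_0$ and a vertex $s$ joined to its three vertices.
\item For $i=1,\ldots,k$, add a vertex $z_i$ and join it to the two ends of $S_{i-1}$. Choose one of these ends to \emph{keep}. If $S_{i-1}=(p,y,q)$ and $q$ is kept, let $S_i$ be the wedge $(y,q,z_i)$.
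\item Add a vertex $t$ and join it to the three vertices of $S_k$.
\end{enumerate}
A ladder of length $k$ has $k+5$ vertices. The graph $L_n$ is the ladder of length $n-3$ with $S_i=(v_{i+1},v_{i+2},v_{i+3})$.

We record some immediate properties. Each set $S_{i-1}\cup S_i$ induces a square. Each $S_i$ separates $s$ and the vertices already discarded from $t$ and the vertices not yet added. The construction can be read backwards, with the roles of $s$ and $t$ exchanged. Finally, step (2) creates no triangle, so $L$ has two triangles through $s$, two through $t$, and no others.

\subsection{Constructing the surface}

Put $P_i=\langle S_{i-1}\cup S_i\rangle\cong F_2\times F_2$ and $E_i=\langle S_i\rangle\cong F_2\times\Z$. Define $g_i\in E_i$ to be the product of the squares of the three vertices of $S_i$, in any fixed order. The next lemma places a small surface in each $P_i$. Each of the two free factors controls one of its boundary curves.

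\begin{lem}\label{lem:slab}
For $1\leq i\leq k$ there is a subgroup $Q_i\leq P_i$ with the following properties.
\begin{enumerate}
\item $Q_i$ is the fundamental group of a projective plane with two holes, whose boundary curves represent $g_{i-1}$ and $g_i$.
\item $Q_i\cap E_{i-1}=\langle g_{i-1}\rangle$ and $Q_i\cap E_i=\langle g_i\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $S_{i-1}=(p,y,q)$ and $S_i=(y,q,z)$. Then
\[P_i=F(p,q)\times F(y,z),\qquad E_{i-1}=F(p,q)\times\langle y\rangle,\qquad E_i=\langle q\rangle\times F(y,z).\]
In these coordinates,
\[g_{i-1}=(\bar p^{\,2}q^2,\ y^2),\qquad g_i=(q^2,\ \bar z^{\,2}y^2),\]
where $\bar p\in\{p,\,q^2pq^{-2}\}$ and $\bar z\in\{z,\,y^2zy^{-2}\}$ depend on the chosen orders. Put $h=(\bar p,\bar z^{-1})$. Then $g_{i-1}=h^2g_i$, and we define
\[Q_i=\langle h,g_i\rangle=\langle h,g_{i-1}\rangle.\]

The first projection sends $h,g_i$ to $\bar p,q^2$, which is a free basis of $\langle p,q^2\rangle$. So $Q_i$ is free of rank two, and this projection is injective on it. Since $\langle p,q^2\rangle\cap\langle q\rangle=\langle q^2\rangle$, we get $Q_i\cap E_i=\langle g_i\rangle$. The second projection sends $h,g_{i-1}$ to the free basis $\bar z^{-1},y^2$ of $\langle z,y^2\rangle$, and in the same way $Q_i\cap E_{i-1}=\langle g_{i-1}\rangle$. Finally,
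\[Q_i=\langle h,g_{i-1},g_i\mid g_{i-1}=h^2g_i\rangle\]
is the standard presentation for the surface in (1).
\end{proof}

\begin{prop}\label{prop:surface}
If $L$ is a ladder of length $k$, then $A(L)$ contains the surface group of genus $2k+1$.
\end{prop}

\begin{proof}
The group $A(L)$ is the fundamental group of the following graph of groups, in which all edge maps are inclusions. There is a path with vertex groups $P_1,\ldots,P_k$ and edge groups $E_1,\ldots,E_{k-1}$. There is a loop at $P_1$ with group $E_0$ and stable letter $s$, and a loop at $P_k$ with group $E_k$ and stable letter $t$.

Pass to the double cover of the underlying graph in which both loops are unwrapped. It contains a cycle of length $2k$, made of the two copies of the path and one lift of each loop. The fundamental group $G$ of this cycle of groups is a subgroup of $A(L)$.

In the cycle, replace each copy of $P_i$ by $Q_i$ and each copy of $E_i$ by $\langle g_i\rangle$. By Lemma~\ref{lem:slab}(2), a reduced word for the new cycle of groups remains reduced for the old one. So the new fundamental group embeds in $G$, by the normal form theorem for graphs of groups~\cite{Serre}. By Lemma~\ref{lem:slab}(1), it is the fundamental group of a closed surface, obtained by gluing $2k$ projective planes with two holes in a ring. This surface is non-orientable and has Euler characteristic $-2k$. Its orientation cover has genus $2k+1$.
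\end{proof}

\subsection{Minimality}

\begin{prop}\label{prop:minimal}
Every proper induced subgraph of a ladder $L$ belongs to $\NN$.
\end{prop}

\begin{proof}
Let $\Lambda_i$ be the subgraph induced by $s$, $S_0$ and $z_1,\ldots,z_i$. We show by induction that $\Lambda_i\in\NN$. The graph $\Lambda_0$ consists of two triangles sharing an edge, so it lies in $\NN$ by Theorem~\ref{thm:kim}.

Let $i\geq1$. We claim that the ends of $S_{i-1}$ can be named $a$ and $b$ so that $\lk(a)\subseteq\lk(b)$ in $\Lambda_i$. For $i=1$ the two links are equal. For $i\geq2$, take $a=z_{i-1}$, so that $b$ is the middle of $S_{i-2}$. The neighbors of $a$ in $\Lambda_i$ are $z_i$ and the two ends of $S_{i-2}$, and all three are adjacent to $b$.

The only neighbors of $z_i$ in $\Lambda_i$ are $a$ and $b$, so the edge $\{z_i,a\}$ is bisimplicial. Deleting it leaves $\Lambda_{i-1}$ with a pendant edge attached at $b$. Theorem~\ref{thm:kim} now gives $\Lambda_i\in\NN$.

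Thus $L-t=\Lambda_k$ lies in $\NN$, and by symmetry so does $L-s$. Any other vertex $v$ is an end of some $S_i$: the middle of $S_0$ is an end of $S_1$, and $z_i$ is an end of $S_i$. Then $S_i-v$ is an edge, and $L-v$ is the union of an induced subgraph of $L-t$ and an induced subgraph of $L-s$ meeting in this edge. Hence $L-v\in\NN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladders}]
Ladders are surface-minimal by Propositions~\ref{prop:surface} and~\ref{prop:minimal}. Long cycles and their complements define groups with surface subgroups~\cite{SDS,Kim08}, so they are not proper induced subgraphs of a ladder. They are also regular, while a ladder is not: $s$ has degree three, and the middle of $S_0$ has degree at least four. So ladders are weakly chordal.

There are $2^k$ sequences of choices in the construction of a ladder of length $k$. The sequence can be read off from the graph, once $s$ and an ordering of the ends of $S_0=\lk(s)$ are specified. Indeed, among the vertices added from step $i$ onwards, the discarded end of $S_{i-1}$ has the single neighbor $z_i$, while the kept end is also adjacent to $z_{i+2}$ or to $t$. At most eight vertices lie in triangles, so each isomorphism type arises from at most $16$ sequences. With $N=k+5$, this gives at least $2^{N-9}$ types.
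\end{proof}

\subsection{Genus and long cycles}

\begin{lem}\label{lem:genus}
If $A(L_n)$ contains the surface group of genus $g$, then $3g-3\geq n/7$.
\end{lem}

\begin{proof}
Let $\phi\colon\pi_1(\Sigma)\to A(L_n)$ be an embedding, with curve systems $\lambda_v$ as in Subsection~\ref{ss:surfaces}. Suppose that all components of some $\lambda_v$ were inessential. They would lie in disjoint disks, whose complement carries $\pi_1(\Sigma)$. The image of $\phi$ would then be conjugate into $A(L_n-v)$, contrary to Proposition~\ref{prop:minimal}. So each $\lambda_v$ has an essential component $c_v$.

The vertices $v_1,v_8,v_{15},\ldots$ are pairwise non-adjacent, so their curves $c_v$ are disjoint. Their links are pairwise disjoint, and $\phi(c_v)$ is nontrivial and conjugate into $\langle\lk(v)\rangle$. So no two of these curves are isotopic. There are at least $n/7$ of them, and a surface of genus $g$ carries at most $3g-3$ such curves.
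\end{proof}

\begin{lem}\label{lem:nocycle}
If $n\geq21$ and $m\geq5$, then $A(C_m)$ does not embed in $A(L_n)$.
\end{lem}

\begin{proof}
Write $L=L_n$, and suppose that there is an embedding. Let $a_i$, for $i\in\Z/m\Z$, be the vertices of $C_m$ in cyclic order. By Theorem~\ref{thm:KK}(2), there is an embedding $A(C_m)\to A(L^e)$ which sends $a_i$ to a product of nonzero powers of the vertices of a nonempty clique $K_i$. By retracting onto pairs of non-adjacent vertices, we see that $a_i$ and $a_j$ commute exactly when $K_i\cup K_j$ is a clique. Thus
\begin{equation}\label{eq:cliques}
K_i\cup K_j\textrm{ is a clique if and only if } j\in\{i-1,i,i+1\}.
\end{equation}
Let $Y\subseteq L^e$ be the subgraph induced by the union of the $K_i$. It is connected, and $A(C_m)$ embeds in $A(Y)$.

Let $T=\{s,v_1,v_2,v_3,v_{n-2},v_{n-1},v_n,t\}$ be the set of vertices of $L$ which lie in triangles. No $K_i$ is a maximal clique of $L^e$, since it would then contain $K_{i-1}\cup K_{i+1}$, contrary to \eqref{eq:cliques}. So if $|K_i|\geq2$, then $K_i$ lies in a triangle, and all its types belong to $T$.

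\textbf{Step 1: every type occurring in $Y$ is within distance two of $T$.}
Suppose that $u\in K_i$ has type at distance at least three from $T$. Then each of $K_{i-1},K_i,K_{i+1},K_{i+2}$ contains a type outside $T$, and so is a single vertex. Call these vertices $p,u,u',q$ in order. By \eqref{eq:cliques}, and because $m\geq5$, they form an induced path.

Let $j\notin\{i-1,i,i+1\}$. No vertex of $K_j$ is equal or adjacent to $u$. This follows from \eqref{eq:cliques} if $|K_j|=1$, and from comparing types otherwise. The type of $u'$ is at distance at least two from $T$, so the same holds for $u'$ when $j\notin\{i,i+1,i+2\}$.

Consider the connected set $K_{i+2}\cup K_{i+3}\cup\cdots\cup K_{i-1}$. The only neighbor of $u$ in it is $p$, and the only neighbor of $u'$ in it is $q$. A shortest path from $q$ to $p$ within this set, together with $u$ and $u'$, is a long induced cycle in $L^e$. This contradicts Theorems~\ref{thm:ladders} and~\ref{thm:KK}(3).

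\textbf{Step 2: $Y$ comes from a proper subgraph.}
By Step 1, the types in $Y$ lie in
\[\{s,v_1,\ldots,v_9\}\cup\{v_{n-8},\ldots,v_n,t\}.\]
Since $n\geq21$, no edge joins these two sets. As $Y$ is connected, we may assume by symmetry that all its types lie in the first. None of them is then equal or adjacent to $t$.

Let $\rho$ be the retraction onto $A(L-t)$. After conjugating, we may assume that some vertex of $Y$ is a vertex of $L$. Suppose that $v^g\in Y$, with $g\in A(L-t)$, and let $w^h$ be a neighbor of it in $Y$. Then $w^h$ lies in the centralizer $\langle\st(v)\rangle^g\leq A(L-t)$, so $w^h=\rho(w^h)=w^{\rho(h)}$. By connectedness, $Y$ is an induced subgraph of $(L-t)^e$.

Theorem~\ref{thm:KK}(1) now embeds $A(Y)$, and hence $A(C_m)$, in $A(L-t)$. Since $A(C_m)$ contains a surface group, this contradicts Proposition~\ref{prop:minimal}.
\end{proof}

Theorem~\ref{thm:straight} follows from Lemmas~\ref{lem:genus} and~\ref{lem:nocycle}, together with Proposition~\ref{prop:surface} for $k=n-3$. For Corollary~\ref{cor:nolist}, choose a surface subgroup of each $G_i$, let $g$ be the largest of their genera, and take $A(L_n)$ with $n=21g$.

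\section{Some examples}\label{sec:examples}

We first run the algorithm on a presentation whose generators give the wrong graph.

\begin{ex}
Let $G=\langle x,y,z\mid [xy,yz]\rangle$. The three products of distinct elements of the dual basis $\{x^*,y^*,z^*\}$ are equal and nonzero, so its cohomology basis graph is a triangle. Here $R(G)=r\wedge H$, where $r=x^*+y^*+z^*$, and $\D(R(G))$ is the algebra of endomorphisms preserving the line through $r$. The coordinate projections of the basis $\{x^*,y^*,r\}$ belong to this algebra. The resulting graph is an edge together with an isolated vertex, in agreement with $G\cong\Z^2*\Z$.
\end{ex}

The next example relates ladders to the graphs of Crisp, Sageev and Sapir.

\begin{ex}
The ladder $L_4$ is the complement of the path $v_2,v_4,s,t,v_1,v_3$. It is the graph $P_2(6)$ of~\cite{CSS}, and Proposition~\ref{prop:surface} finds a surface group of genus three in $A(L_4)$. The ladders of length two and three are surface-minimal and have at most eight vertices, so they must also appear in the list of~\cite{CSS}. Every ladder of length at least four lies outside that list.
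\end{ex}

\section{Artin groups that are not right-angled}\label{sec:hard}

We finish by showing that a presentation can hide a braid group from every efficient algorithm, unless $\mathrm{NP}=\mathrm{RP}$. Write $B_5=N\rtimes\langle\tau\rangle$, where $N$ is the commutator subgroup. By Gorin and Lin~\cite{GorinLin}, $N$ is finitely presented and perfect. The construction below is modeled on a Boolean power of $N$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\Phi$ be a $3$-CNF formula in the variables $1,\ldots,r$, where $r\geq3$. We construct in polynomial time a presentation of a group $G$ such that $G\cong\Z$ if $\Phi$ is unsatisfiable, and $G\cong B_5$ if $\Phi$ has exactly one satisfying assignment. By Valiant and Vazirani~\cite{VV}, distinguishing these two kinds of formula in polynomial time implies $\mathrm{NP}=\mathrm{RP}$.

For each assignment $\alpha$ of truth values to at most three variables, take a copy $N_\alpha$ of a fixed finite presentation of $N$. Write $g_\alpha$ for the copy of $g\in N$. Add a generator $\tau$ which acts on each copy as it acts on $N$, and impose the following relations on generators:
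\begin{enumerate}
\item $[N_\alpha,N_\beta]=1$ if $\alpha$ and $\beta$ disagree on some variable.
\item $g_\alpha=g_{\alpha_0}g_{\alpha_1}$ if $\alpha_0$ and $\alpha_1$ are the two extensions of $\alpha$ to one further variable.
\item $N_\alpha=1$ if $\alpha$ falsifies a clause.
\end{enumerate}
By (1), relation (2) holds for all $g\in N$. From now on $N_\alpha$ denotes its image in $G$. Let $M$ be the subgroup generated by all the $N_\alpha$. It is perfect.

Suppose that $\alpha$ and $\beta$ agree where both are defined, and together involve at most three variables. Expanding over all assignments to those variables gives
\[[g_\alpha,h_\beta]=[g,h]_{\alpha\cup\beta}.\]
Since $N$ is perfect, it follows that $M$ is generated by the $N_\alpha$ which involve a single variable, and is normally generated by $N_\varnothing$.

Let $M_i^b$ be generated by the $N_\alpha$ with $\alpha(i)=b$. The subgroups $M_i^0$ and $M_i^1$ commute by (1), and they generate $M$ by (2) and the preceding paragraph. So they are normal in $M$. As $M$ is perfect, it is generated by the normal subgroups
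\[M_\epsilon=[M_1^{\epsilon(1)},\ldots,M_r^{\epsilon(r)}]\leq\bigcap_iM_i^{\epsilon(i)},\]
where $\epsilon$ ranges over all total assignments. Each $M_\epsilon$ commutes with every $N_\alpha$ for which $\alpha$ disagrees with $\epsilon$.

Suppose that $\epsilon$ falsifies a clause, and expand $g_\varnothing$ over the variables of that clause. Each factor is either trivial by (3), or indexed by an assignment which disagrees with $\epsilon$. So $M_\epsilon$ centralizes $N_\varnothing$. Being normal, it is central in $M$.

Consequently, if $\alpha$ disagrees with every satisfying assignment, then $N_\alpha$ commutes with every $M_\epsilon$. It is then abelian and perfect, and hence trivial. If $\Phi$ is unsatisfiable, this applies to every $\alpha$, and $G\cong\Z$.

If $\epsilon$ is the only satisfying assignment, then (2) identifies all the remaining copies with $N_\varnothing$. So the natural map $B_5\to G$, given by $g\mapsto g_\varnothing$ and $\tau\mapsto\tau$, is surjective. It has a left inverse, which fixes $\tau$ and sends $g_\alpha$ to $g$ if $\alpha$ agrees with $\epsilon$ and to $1$ otherwise. Hence $G\cong B_5$.
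\end{proof}

\begin{thebibliography}{99}

\bibitem{Babai} L.~Babai, \emph{Graph isomorphism in quasipolynomial time}, Proc. STOC 2016, 684--697.

\bibitem{BMW} P.~Brooksbank, J.~Maglione and J.~Wilson, \emph{Tensor isomorphism by conjugacy of Lie algebras}, J. Algebra \textbf{604} (2022).

\bibitem{CDK} M.~Casals-Ruiz, A.~Duncan and I.~Kazachkov, \emph{Embeddings between partially commutative groups: two counterexamples}, J. Algebra \textbf{390} (2013).

\bibitem{CV} R.~Charney and K.~Vogtmann, \emph{Finiteness properties of automorphism groups of right-angled Artin groups}, Bull. Lond. Math. Soc. \textbf{41} (2009).

\bibitem{CIK} A.~Chistov, G.~Ivanyos and M.~Karpinski, \emph{Polynomial time algorithms for modules over finite dimensional algebras}, Proc. ISSAC 1997, 68--74.

\bibitem{CSS} J.~Crisp, M.~Sageev and M.~Sapir, \emph{Surface subgroups of right-angled Artin groups}, Internat. J. Algebra Comput. \textbf{18} (2008), 443--491.

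\bibitem{CrispWiest} J.~Crisp and B.~Wiest, \emph{Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. \textbf{4} (2004), 439--472.

\bibitem{Droms} C.~Droms, \emph{Isomorphisms of graph groups}, Proc. Amer. Math. Soc. \textbf{100} (1987), 407--408.

\bibitem{DromsCoh} C.~Droms, \emph{Graph groups, coherence, and three-manifolds}, J. Algebra \textbf{106} (1987), 484--489.

\bibitem{FKKL} R.~Flores, D.~Kahrobaei, T.~Koberda and C.~Le Coz, \emph{Right-angled Artin groups and the cohomology basis graph}, arXiv:2309.05495.

\bibitem{GLR} C.~Gordon, D.~Long and A.~Reid, \emph{Surface subgroups of Coxeter and Artin groups}, J. Pure Appl. Algebra \textbf{189} (2004), 135--148.

\bibitem{GorinLin} E.~Gorin and V.~Lin, \emph{Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids}, Math. USSR-Sb. \textbf{7} (1969), 569--596.

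\bibitem{KahleVill} T.~Kahle and J.~Vill, \emph{Efficiently deciding if an ideal is toric after a linear coordinate change}, preprint, 2024.

\bibitem{Kambites} M.~Kambites, \emph{On commuting elements and embeddings of graph groups and monoids}, Proc. Edinb. Math. Soc. \textbf{52} (2009), 155--170.

\bibitem{Kayal} N.~Kayal, \emph{Affine projections of polynomials}, Proc. STOC 2012.

\bibitem{Kazachkov} I.~Kazachkov, \emph{The membership problem for right-angled Artin groups and mapping class groups}, arXiv:2611.37215.

\bibitem{Kim08} S.-h.~Kim, \emph{Co-contractions of graphs and right-angled Artin groups}, Algebr. Geom. Topol. \textbf{8} (2008), 849--868.

\bibitem{Kim10} S.-h.~Kim, \emph{On right-angled Artin groups without surface subgroups}, Groups Geom. Dyn. \textbf{4} (2010), 275--307.

\bibitem{KK} S.-h.~Kim and T.~Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. \textbf{17} (2013), 493--530.

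\bibitem{Koberda} T.~Koberda, \emph{Geometry and combinatorics via right-angled Artin groups}, arXiv:2103.09342.

\bibitem{RS13} N.~Robertson and P.~Seymour, \emph{Graph minors. XIII. The disjoint paths problem}, J. Combin. Theory Ser. B \textbf{63} (1995), 65--110.

\bibitem{RS20} N.~Robertson and P.~Seymour, \emph{Graph minors. XX. Wagner's conjecture}, J. Combin. Theory Ser. B \textbf{92} (2004), 325--357.

\bibitem{Ronyai} L.~R\'onyai, \emph{Computing the structure of finite algebras}, J. Symbolic Comput. \textbf{9} (1990), 355--373.

\bibitem{Sabalka} L.~Sabalka, \emph{On rigidity and the isomorphism problem for tree braid groups}, Groups Geom. Dyn. \textbf{3} (2009), 469--523.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Servatius} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989), 34--60.

\bibitem{SDS} H.~Servatius, C.~Droms and B.~Servatius, \emph{Surface subgroups of graph groups}, Proc. Amer. Math. Soc. \textbf{106} (1989), 573--578.

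\bibitem{VV} L.~Valiant and V.~Vazirani, \emph{NP is as easy as detecting unique solutions}, Theoret. Comput. Sci. \textbf{47} (1986), 85--93.

\end{thebibliography}

\end{document}
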